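\documentclass{amsart}

\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Fin}{\mathrm{Fin}}
\newcommand{\nwd}{\mathrm{NWD}}
\newcommand{\BW}{\mathrm{BW}}
\newcommand{\hBW}{\mathrm{hBW}}

\begin{document}

\title[A short proof of the Kwela--Lesner theorem]{A short proof of the Kwela--Lesner theorem on ideal sequential compactness}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
For an ideal $\I$ on $\omega$, a space is $\BW(\I)$ if each of its sequences has an $\I$-convergent subsequence indexed by a set outside $\I$. Kwela and Lesner introduced a preorder $\leq_{BW}$ on ideals and proved the following under CH. If $\J$ is a nowhere maximal $P^+$ ideal and $\I$ has the $\hBW$ property, then $\J\not\leq_{BW}\I$ holds exactly when some $\BW(\I)$ space is not $\BW(\J)$, and such a space can be chosen Hausdorff and non-compact.

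We give a short proof of this theorem, which does not need $\J$ to be nowhere maximal. The space is the $\Sigma$-product in $2^{\omega_1}$ with countably many points added, and no transfinite recursion is used. We also show that if only a $T_1$ space is required, then both CH and the assumption on $\I$ can be dropped.
\end{abstract}

\maketitle

\section{Introduction}

Terminology not explained here is collected in Section \ref{sec:preliminaries}.

Given an ideal $\I$ on $\omega$ and a set $A\in\I^+$, we say that a sequence $(x_n)_{n\in A}$ in a topological space is $\I$-convergent to $x$ if $\{n\in A:x_n\notin U\}\in\I$ whenever $U$ is a neighborhood of $x$.

\begin{definition}
A space $X$ is $\BW(\I)$, in symbols $X\in\BW(\I)$, if each sequence $(x_n)_{n\in\omega}$ in $X$ has a subsequence $(x_n)_{n\in A}$, with $A\in\I^+$, that is $\I$-convergent to a point of $X$.
\end{definition}

For the ideal $\Fin$ of finite sets this is sequential compactness, and for maximal ideals it is the ultrafilter compactness of Bernstein \cite{Bernstein}. Filip\'ow, Mro\.zek, Rec\l{}aw and Szuca \cite{FMRS} investigated the ideals $\I$ for which $[0,1]\in\BW(\I)$. Filip\'ow and Tryba \cite{FT} asked how $\BW(\I)$ compares with sequential compactness when $\I$ is the van der Waerden ideal.

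Kwela and Lesner \cite{KL} answered these questions, one of them under CH, by means of a preorder $\leq_{BW}$ on ideals (Definition \ref{def:order}). Their main result \cite[Theorem 5.1]{KL} assumes CH and concerns a nowhere maximal $P^+$ ideal $\J$ and an ideal $\I$ with the $\hBW$ property. It says that
\[
\J\leq_{BW}\I\ \iff\ \BW(\I)\subseteq\BW(\J),
\]
and that a failure of the inclusion is always witnessed by a non-compact Hausdorff space. They obtain this space by a recursion of length $\omega_1$ which builds four families of objects subject to seven conditions. A limit is added for one sequence at a time, and sequences of previously added limits must be treated too. A second recursion shows that the space is not compact.

In this paper we prove their theorem without either recursion (Theorem \ref{thm:main}). As in \cite{KL}, we choose sets $E_\alpha\subseteq\omega$, for $\alpha<\omega_1$, by a $P^+$ diagonalization, and use them as the coordinates of a sequence $(e_n)_{n\in\omega}$ in $2^{\omega_1}$. The limits constructed in \cite{KL} have countable support. Our observation is that one can add \emph{all} points of countable support at once. These points form the $\Sigma$-product (see \cite{Corson}), and we use the classical fact that each countable subset of it lies in a compact metrizable subspace. No limit then has to be constructed in advance, and the choices of the sets $E_\alpha$ become independent of each other. Countability of supports also prevents $\J$-convergence of $(e_n)_{n\in\omega}$, so $\J$ need not be nowhere maximal. Finally, the space is non-compact because it is a proper dense subspace of $2^{\omega_1}$.

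Section \ref{sec:preorder} contains two elementary facts, and Section \ref{sec:main} contains the proof, which relies on no result of \cite{KL}. In Section \ref{sec:last} we deduce from the same two facts that the displayed equivalence holds in ZFC for every $P^+$ ideal $\J$ and every ideal $\I$.

\section{Preliminaries}
\label{sec:preliminaries}

\subsection{Ideals and convergence}

By an ideal we mean a family $\I\subsetneq\mathcal{P}(\omega)$ that contains all finite sets and is closed under subsets and finite unions. Ideals on other countably infinite sets are transferred to $\omega$ by a bijection. The members of $\I^+=\mathcal{P}(\omega)\setminus\I$ are called $\I$-positive. An ideal $\I$ is nowhere maximal if each $\I$-positive set splits into two $\I$-positive sets. The fibers of a function $f:\omega\to\omega$ are the sets $f^{-1}[\{n\}]$, $n\in\omega$.

Spaces satisfy no separation axioms unless we say so. Since ideals are closed under finite unions, it suffices to test $\I$-convergence on subbasic neighborhoods. In particular, $\I$-convergence in a subspace of $2^{\omega_1}$ is coordinatewise. The support of $x\in 2^{\omega_1}$ is the set $\{\alpha<\omega_1:x(\alpha)=1\}$.

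\subsection{Two properties of ideals}

An ideal $\I$:
\begin{itemize}
\item is $P^+$ if, whenever $C_0\supseteq C_1\supseteq\ldots$ are $\I$-positive, there is $E\in\I^+$ such that each $E\setminus C_i$ is finite;
\item has the $\hBW$ property if, whenever $Z\in\I^+$ and $(t_k)_{k\in Z}$ is a sequence in $[0,1]$, there is an $\I$-positive $W\subseteq Z$ such that $(t_k)_{k\in W}$ is $\I$-convergent.
\end{itemize}
In the second definition, $[0,1]$ can be replaced by any of its closed subsets $F$. Indeed, if all $t_k$ lie in $F$, then so does the limit, as $W\notin\I$. Hence the $\hBW$ property applies to sequences in $2^\gamma$ for every $\gamma<\omega_1$, since this space is finite or homeomorphic to the Cantor set.

\section{The preorder and dense ideals}
\label{sec:preorder}

In this section we restate the failure of $\J\leq_{BW}\I$ as a density condition.

\begin{definition}[{\cite[Definition 3.1]{KL}}]
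\label{def:order}
For ideals $\I$ and $\J$, the relation $\J\leq_{BW}\I$ means that some $f:\omega\to\omega$ has the following property. For each $Z\in\I^+$ there is a $\J$-positive $B\subseteq f[Z]$ such that, for all $C\subseteq\omega$,
\[
C\cap B\in\J^+\ \implies\ Z\cap f^{-1}[C]\in\I^+.
\]
\end{definition}

Call a family $\K\subseteq\mathcal{P}(\omega)$ \emph{$\J$-dense} if every $\J$-positive set has a $\J$-positive subset belonging to $\K$. For $f:\omega\to\omega$ and $Z\in\I^+$ put
\[
\K(f,Z)=\{C\subseteq\omega: Z\cap f^{-1}[C]\in\I\}.
\]
This family is closed under subsets, and it is an ideal if all fibers of $f$ are in $\I$.

\begin{proposition}
\label{prop:dense}
$\J\not\leq_{BW}\I$ if and only if for each $f:\omega\to\omega$ there is $Z\in\I^+$ such that $\K(f,Z)$ is $\J$-dense.
\end{proposition}

\begin{proof}
By definition, $\J\not\leq_{BW}\I$ says that for each $f$ there is $Z\in\I^+$ such that every $\J$-positive $B\subseteq f[Z]$ has a $\J$-positive subset in $\K(f,Z)$. The restriction to subsets of $f[Z]$ makes no difference: if $A\in\J^+$, then $A\cap f[Z]$ or $A\setminus f[Z]$ is $\J$-positive, and the latter set belongs to $\K(f,Z)$.
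\end{proof}

The next fact is the diagonalization from the proof of \cite[Theorem 5.1]{KL}.

\begin{proposition}
\label{prop:intersection}
If $\J$ is $P^+$ and $\K_0,\K_1,\ldots$ are $\J$-dense ideals, then the ideal $\bigcap_{i\in\omega}\K_i$ is $\J$-dense.
\end{proposition}

\begin{proof}
Given $A\in\J^+$, choose $\J$-positive sets $A\supseteq C_0\supseteq C_1\supseteq\ldots$ with $C_i\in\K_i$. Take $E\in\J^+$ such that each $E\setminus C_i$ is finite. Removing finitely many points, we may assume that $E\subseteq A$. Since ideals contain all finite sets, $E\in\K_i$ for every $i$.
\end{proof}

\section{Main result}
\label{sec:main}

The following is \cite[Theorem 5.1]{KL} without the hypothesis that $\J$ is nowhere maximal.

\begin{theorem}
\label{thm:main}
Assume CH. For a $P^+$ ideal $\J$ and an ideal $\I$ with the $\hBW$ property, the following conditions are equivalent:
\begin{itemize}
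\item[(a)] $\J\not\leq_{BW}\I$,
\item[(b)] some $\BW(\I)$ space is not $\BW(\J)$,
\item[(c)] some non-compact Hausdorff $\BW(\I)$ space is not $\BW(\J)$.
\end{itemize}
\end{theorem}

\begin{proof}
(c)$\implies$(b): This is trivial.

\medskip

(b)$\implies$(a): We give the argument of \cite[Theorem 3.3]{KL} in contrapositive form. Let $(x_n)_{n\in\omega}$ witness that a $\BW(\I)$ space is not $\BW(\J)$. Given $f:\omega\to\omega$, choose $Z\in\I^+$ such that $(x_{f(k)})_{k\in Z}$ is $\I$-convergent to a point $x$. For each $A\in\J^+$ there is a neighborhood $U$ of $x$ such that $C=\{n\in A:x_n\notin U\}$ is $\J$-positive. Moreover,
\[
Z\cap f^{-1}[C]\subseteq\{k\in Z:x_{f(k)}\notin U\}\in\I.
\]
So $\K(f,Z)$ is $\J$-dense, and Proposition \ref{prop:dense} gives (a).

\medskip

(a)$\implies$(c): Using CH, let $(f_\alpha)_{\alpha<\omega_1}$ list the functions from $\omega$ to $\omega$ with all fibers in $\I$, and let $(A_\alpha)_{\alpha<\omega_1}$ list the $\J$-positive sets, each of them uncountably many times. By Proposition \ref{prop:dense}, there are $Z_\alpha\in\I^+$ such that the ideals $\K(f_\alpha,Z_\alpha)$ are $\J$-dense. By Proposition \ref{prop:intersection}, for each $\alpha<\omega_1$ there is a $\J$-positive $E_\alpha\subseteq A_\alpha$ such that
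\begin{equation}
\label{eq:small}
Z_\beta\cap f_\beta^{-1}[E_\alpha]\in\I\quad\text{for all }\beta\leq\alpha.
\end{equation}
For $n\in\omega$ define $e_n\in 2^{\omega_1}$ by $e_n(\alpha)=1\iff n\in E_\alpha$. Let $\Sigma$ be the set of points of $2^{\omega_1}$ with countable support, and consider the subspace
\[
X=\Sigma\cup\{e_n:n\in\omega\}
\]
of $2^{\omega_1}$. It is Hausdorff, so it remains to check that:
\begin{itemize}
\item[(i)] $X\notin\BW(\J)$,
\item[(ii)] $X$ is not compact,
\item[(iii)] $X\in\BW(\I)$.
\end{itemize}

(i): Let $A\in\J^+$ and $x\in X$. There is $\alpha$ with $E_\alpha\subseteq A$ and $x(\alpha)=0$. Indeed, if $x\in\Sigma$, take $\alpha$ outside the support of $x$ with $A_\alpha=A$, and if $x=e_m$, take $\alpha$ with $A_\alpha=A\setminus\{m\}$. The neighborhood $\{y\in X:y(\alpha)=0\}$ of $x$ omits $e_n$ for every $n$ in the $\J$-positive set $E_\alpha$. Thus $(e_n)_{n\in A}$ is not $\J$-convergent to $x$.

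\medskip

(ii): We have just seen that each point of $X$ has a zero coordinate, so $X\neq 2^{\omega_1}$. As $\Sigma$ is dense in $2^{\omega_1}$, the set $X$ is not closed, and hence not compact.

\medskip

(iii): Let $(y_k)_{k\in\omega}$ be a sequence in $X$. We may assume that it is not constant on any $\I$-positive set. We first find $Z\in\I^+$ and $\gamma<\omega_1$ such that
\begin{equation}
\label{eq:tail}
\{k\in Z:y_k(\alpha)=1\}\in\I\quad\text{for all }\alpha\in[\gamma,\omega_1).
\end{equation}
Put $S=\{k\in\omega:y_k\in\Sigma\}$.

\smallskip

\textit{Case 1:} $S\in\I^+$. Take $Z=S$ and any $\gamma<\omega_1$ above the supports of all $y_k$ with $k\in S$.

\smallskip

\textit{Case 2:} $S\in\I$. Choose $f:\omega\to\omega$ such that $y_k=e_{f(k)}$ for $k\notin S$. For each $n$ we have $f^{-1}[\{n\}]\subseteq S\cup\{k:y_k=e_n\}\in\I$, so $f=f_\gamma$ for some $\gamma$. Take $Z=Z_\gamma$. For $\alpha\geq\gamma$, the set in \eqref{eq:tail} is contained in $S\cup(Z_\gamma\cap f_\gamma^{-1}[E_\alpha])$, which belongs to $\I$ by \eqref{eq:small}.

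\smallskip

Now the $\hBW$ property gives an $\I$-positive $W\subseteq Z$ such that $(y_k{\restriction}\gamma)_{k\in W}$ is $\I$-convergent to a point of $2^\gamma$. Extend this point by zeros to $x\in\Sigma$. Then $(y_k)_{k\in W}$ is $\I$-convergent to $x$ in each coordinate: below $\gamma$ by the choice of $W$, and from $\gamma$ on by \eqref{eq:tail}. Hence it is $\I$-convergent to $x$ in $X$.
\end{proof}

In particular, we recover \cite[Corollary 5.3]{KL}.

\begin{corollary}
Under CH, conditions (a), (b) and (c) of Theorem \ref{thm:main} are equivalent for all $\mathbf{F_\sigma}$ ideals $\I$ and $\J$.
\end{corollary}

\begin{proof}
Every $\mathbf{F_\sigma}$ ideal is $P^+$ \cite[Lemma 1.2]{JK}, and every $P^+$ ideal has the $\hBW$ property \cite[Proposition 3.5]{FMRS}.
\end{proof}

\section{Concluding remarks}
\label{sec:last}

Kwela and Lesner ask whether CH is necessary in their theorem. For the equivalence of (a) and (b) it is not, because the $\J$-dense ideals can themselves serve as limits.

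\begin{theorem}
\label{thm:zfc}
Let $\J$ be a $P^+$ ideal and let $\I$ be any ideal. In ZFC, the following conditions are equivalent:
\begin{itemize}
\item[(a)] $\J\not\leq_{BW}\I$,
\item[(b)] some $\BW(\I)$ space is not $\BW(\J)$,
\item[(c)] some $T_1$ space is $\BW(\I)$ but not $\BW(\J)$.
\end{itemize}
\end{theorem}

\begin{proof}
(c)$\implies$(b)$\implies$(a): The corresponding part of the proof of Theorem \ref{thm:main} uses neither CH nor any assumption on the ideals.

\medskip

(a)$\implies$(c): Let $D$ be the set of all $\J$-dense ideals and let $Y=\omega\cup D$. Give $Y$ the $T_1$ topology generated by its cofinite subsets together with the sets
\[
U_C=(\omega\setminus C)\cup\{\K\in D:C\in\K\},\qquad C\subseteq\omega.
\]

To see that $Y\notin\BW(\J)$, fix $A\in\J^+$. The sequence $(n)_{n\in A}$ is not $\J$-convergent to any $m\in\omega$, since $\{m\}=U_{\omega\setminus\{m\}}$ is open. Nor is it $\J$-convergent to any $\K\in D$, since $\K$ contains a $\J$-positive $C\subseteq A$, and $U_C$ is a neighborhood of $\K$ disjoint from $C$.

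To see that $Y\in\BW(\I)$, let $(y_k)_{k\in\omega}$ be a sequence in $Y$ that is not constant on any $\I$-positive set. Then $\{k:y_k\notin V\}\in\I$ for each cofinite $V\subseteq Y$, so only the neighborhoods $U_C$ need to be tested. Put $S=\{k\in\omega:y_k\in D\}$.

\smallskip

\textit{Case 1:} $S\in\I^+$. By Proposition \ref{prop:intersection}, $\K=\bigcap_{k\in S}y_k$ belongs to $D$. Each $U_C$ containing $\K$ contains all $y_k$ with $k\in S$, so $(y_k)_{k\in S}$ is $\I$-convergent to $\K$.

\smallskip

\textit{Case 2:} $S\in\I$. Choose $f:\omega\to\omega$ with $f(k)=y_k$ for $k\notin S$. Its fibers are in $\I$, so Proposition \ref{prop:dense} gives $Z\in\I^+$ such that $\K=\K(f,Z)$ belongs to $D$. If $\K\in U_C$, then
\[
\{k\in Z:y_k\notin U_C\}\subseteq S\cup(Z\cap f^{-1}[C])\in\I.
\]
So $(y_k)_{k\in Z}$ is $\I$-convergent to $\K$.
\end{proof}

\begin{remark}
Let $\nwd$ be the ideal of nowhere dense subsets of $\mathbb{Q}\cap[0,1]$. Kwela and Lesner show that $\Fin\not\leq_{BW}\nwd$ \cite[Proposition 4.5(d)]{KL}, and ask in \cite[Section 6]{KL} for a $\BW(\nwd)$ space that is not sequentially compact. Since $\Fin$ is $P^+$, Theorem \ref{thm:zfc} provides a $T_1$ example in ZFC.
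\end{remark}

These arguments leave the Hausdorff versions of both questions open. They do not provide a Hausdorff $\BW(\nwd)$ space that is not sequentially compact, and they do not decide whether the implication (a)$\implies$(c) of Theorem \ref{thm:main} is provable in ZFC.

\end{document}
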